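\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}

\title{Passing the deletion threshold for $r(K_s,G)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random sample from an elliptic affine polar graph contains polynomially fewer copies of $K_s$ than a random graph of the same density. We show how to destroy these copies while keeping an edge in every copy of a prescribed graph $G$.

It follows that for fixed $s\ge5$, every graph $G$ with $m$ edges satisfies $r(K_s,G)\ge m^{\frac{s(s-1)}{s^2+s-4}-o(1)}$. This improves the exponent $\frac{s+1}{s+3}$ obtained by Sudakov in 2007 for a problem of Erd\H{o}s and Harary. It also follows that $r(K_s,K_{n,n})\ge n^{\frac{s+1}{2}+\frac1{s-2}-o(1)}$, so the exponent given by the local lemma is not the true one. The best known upper bounds have exponents $\frac{s-1}{s}$ and $s-1$, respectively, and the exact exponents remain open.
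\end{abstract}

\section{Introduction}

The Ramsey number $r(K_s,G)$ is the smallest $N$ for which every $K_s$-free graph on $N$ vertices has a copy of $G$ in its complement. In the early 1980s, Erd\H{o}s and Harary asked how Ramsey numbers depend on the number of edges of the graphs involved. One basic case of their question is to estimate
\[
\rho_s(m)=\min\{r(K_s,G): e(G)=m\}
\]
for fixed $s$ and large $m$. In 1987, Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS} proved that $\rho_s(m)$ is $\Omega(m^{s/(s+2)})$ and $O(m^{(s-1)/s})$. Twenty years later, Sudakov~\cite{Sudakov} improved both estimates to
\begin{equation}\label{eq:old}
\Omega\left(\Big(\frac{m}{\log m}\Big)^{\frac{s+1}{s+3}}\right)\le \rho_s(m)\le O\left(\frac{m^{\frac{s-1}{s}}}{(\log m)^{\frac{s-2}{s}}}\right),
\end{equation}
which determines the exponent for $s=3$. His lower bound comes from a random graph and the deletion method of Krivelevich~\cite{Krivelevich}. We know of no later improvement of either exponent for $s\ge5$.

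The problem is tied to complete bipartite graphs. Let $R=r(K_s,K_{n,n})$, and let $G$ consist of $\lfloor R/2n\rfloor$ disjoint copies of $K_{n,n}$. Then $G$ has $\Theta(Rn)$ edges, and finding the copies one at a time shows that $r(K_s,G)\le 2R$. To improve the exponent on the left of~\eqref{eq:old}, one must therefore show that $r(K_s,K_{n,n})$ can be polynomially larger than $n^{(s+1)/2}$. Up to logarithms, this is the bound given by the deletion method and by Spencer's application of the local lemma~\cite{Spencer}.

For $G=K_n$, the exponent $\frac{s+1}2$ was the best known for more than forty years. Mubayi and Verstra\"ete~\cite{MuV} showed that sufficiently dense pseudorandom $K_s$-free graphs would improve it, although the graphs of Bishnoi, Ihringer and Pepe~\cite{BIP} only yield the exponent $\frac s2$ in this way. Mattheus and Verstraete~\cite{MaV} then proved that $r(K_4,K_n)=n^{3-o(1)}$, and optimally pseudorandom $K_4$-free graphs have since been found by Han, Ihringer and Van Maldeghem~\cite{HIV}. In 2026, Brada\v{c}~\cite{Bradac} proved that $r(K_s,K_n)=n^{s-1-o(1)}$ for every $s$. For $s\ge5$, however, the complements of his graphs contain balanced complete bipartite graphs that are polynomially larger than their cliques (see Section~\ref{sec:conclusion}). His theorem thus leaves~\eqref{eq:old} unchanged.

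We improve both lower bounds by a polynomial factor for every $s\ge5$. Throughout, let
\[
\gamma=\frac{1}{s-2}\binom s2=\frac{s+1}{2}+\frac1{s-2}.
\]

\begin{theorem}\label{thm:edges}
Fix $s\ge5$. For all sufficiently large $m$, every graph $G$ with $m$ edges satisfies
\[
r(K_s,G)\ge \frac{m^{\frac{s(s-1)}{s^2+s-4}}}{(\log m)^{3s\gamma}}.
\]
\end{theorem}

\begin{theorem}\label{thm:biclique}
For fixed $s\ge5$,
\[
r(K_s,K_{n,n})\ge n^{\frac{s+1}2+\frac1{s-2}-o(1)}.
\]
\end{theorem}

For $s=5$, the exponent in Theorem~\ref{thm:edges} rises from $\frac34$ to $\frac{10}{13}$, against an upper bound of $\frac45$. The exponent in Theorem~\ref{thm:biclique} rises from $3$ to $\frac{10}3$, against an upper bound of $4$. We do not determine the correct exponent in either problem. Both theorems are consequences of the following statement about average degrees.

\begin{theorem}\label{thm:main}
For every $s\ge5$ there is a $d_0$ such that every graph $G$ of average degree $d\ge d_0$ satisfies
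\[
r(K_s,G)>\left(\frac{d}{(\log d)^{3s}}\right)^{\gamma}.
\]
\end{theorem}

Several parts of the proof are familiar. Sampling the vertices of a pseudorandom graph is the approach of~\cite{MuV}, and Lemma~\ref{lem:cover} uses the fingerprint argument of Kleitman and Winston~\cite{KW} in the spectral form of Alon and R\"odl~\cite{AR}. Bounding disjoint extensions and then applying the sunflower lemma goes back to Erd\H{o}s and Tetali~\cite{ET}. Graphs defined by quadratic forms have been a source of clique-free pseudorandom graphs since the work of Alon and Krivelevich~\cite{AK}. The difference here is that the host graph is far from $K_s$-free, and we use only that its copies of $K_s$ are unusually rare.

\section{The construction of $F$}\label{sec:construction}

We first explain where the exponent $\gamma$ comes from. To keep a graph of average degree $d$ out of the complement, we will use a graph of edge density $p\approx 1/d$, ignoring logarithms. In a random graph with $N$ vertices and this density, an edge lies in about $N^{s-2}p^{\binom s2-1}$ copies of $K_s$. Deletion works until this number reaches $1$, which happens at $N=p^{-(s+1)/2}$. If copies of $K_s$ were rarer by a further factor of $p$, as though $K_s$ had one more edge, we could continue up to $N=p^{-\gamma}$.

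Such a saving occurs when two vectors are joined whenever their difference is a zero of a quadratic form. The differences within a clique then span a totally singular subspace, that is, a subspace on which the form vanishes. For an elliptic form in $2s-2$ variables, these subspaces have dimension at most $s-2$. Every $K_s$ is thus affinely dependent, and this costs exactly one factor of $p$.

The resulting edges are not independent, and the copies of $K_s$ can cluster around small dependent cliques. We therefore break each cluster at a common core, using a second, independent source of randomness.

We now give the construction of a graph $F$ on $[N]=\{1,\dots,N\}$. It depends on an odd prime $q$ and positive integers $N$, $L$ and $\Delta$.

\begin{enumerate}
\item Let $V=\F_q^{2s-2}$, fix a non-square $\nu\in\F_q$, and put
\[
Q(x)=x_1x_2+x_3x_4+\dots+x_{2s-5}x_{2s-4}+x_{2s-3}^2-\nu x_{2s-2}^2 .
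\]
Let $\Gamma$ be the graph on $V$ in which distinct $x,y$ are adjacent if $Q(x-y)=0$. This is the elliptic affine polar graph~\cite{BVM}.

\item Choose $\pi(1),\dots,\pi(N)\in V$ uniformly and independently. Let $H$ be the graph on $[N]$ in which $i$ and $j$ are adjacent if $\pi(i)\pi(j)\in E(\Gamma)$.

\item Call a set $K\subseteq[N]$ \emph{robust} if $|K|\ge2$ and, for every $Z\subseteq[N]\setminus K$ with $|Z|\le sL$, some copy of $K_s$ in $H$ contains $K$ and is disjoint from $Z$. A \emph{core} is an inclusion-minimal robust set. Two distinct edges of $H$ \emph{conflict} if some core contains both.

\item\label{step:select} Select each edge of $H$ independently with probability $1/\Delta$. The edges of $F$ are the selected edges that conflict with no selected edge.
\end{enumerate}

Every robust set is a clique of $H$. The vertex set of every $K_s$ in $H$ is robust, and so contains a core.

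Fix $s\ge5$ and a graph $G$ of average degree $d$. By Bertrand's postulate, we may choose a prime $q$ with
\[
\frac{d}{(\log d)^{3s}}\le q\le \frac{2d}{(\log d)^{3s}}.
\]
The remaining parameters are
\[
N=\lfloor q^\gamma\rfloor,\qquad L=\lceil\log N\rceil,\qquad \Delta=s^{2s}L^{s-2},\qquad h=18\Delta^3L,\qquad D=24hqL^2 .
\]
Logarithms are natural. We assume that $d$ is large in terms of $s$, and all asymptotic notation refers to $d\to\infty$, uniformly in $G$. Since $L=\Theta(\log d)$ and $LD=O(qL^{3s-2})$, we have
\begin{equation}\label{eq:dlarge}
d\ge16LD.
\end{equation}
We will also use that
\begin{equation}\label{eq:Nsmall}
N^{s-2}\le q^{\binom s2}\qquad\text{and}\qquad N^2q^{4-2s}\le q^{5-s+\frac2{s-2}}\le q^{2/3}.
\end{equation}
For $U\subseteq V$, write $\mu(U)=|U|/|V|$. For $x\in V$, write $\Gamma(x)$ for its neighborhood in $\Gamma$.

In Section~\ref{sec:cliques} we show that, with high probability, $F$ is $K_s$-free and each edge of $H$ has fewer than $\Delta$ conflicts. In Section~\ref{sec:copies} we pass to a suitable bipartite subgraph $G'$ of $G$ and show that every copy of $G'$ on $[N]$ uses many edges of $H$. One of these edges will then survive step~\ref{step:select}.

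\section{Controlling the cliques}\label{sec:cliques}

We begin with the degree and the spectrum of $\Gamma$.

\begin{lemma}\label{lem:spectrum}
The graph $\Gamma$ is regular of degree $p|V|$, where $p\ge\frac1{2q}$. All other eigenvalues of $\Gamma$ have absolute value at most $q^{s-1}$.
\end{lemma}

\begin{proof}
Let $\psi$ be a nontrivial additive character of $\F_q$. Since $\Gamma$ is a Cayley graph, its eigenvalues are
\[
\lambda_\xi=\sum_{\substack{x\ne0\\ Q(x)=0}}\psi(\xi\cdot x)=-1+\frac1q\sum_{t\in\F_q}\sum_{x\in V}\psi\big(tQ(x)+\xi\cdot x\big),\qquad \xi\in V,
\]
and $\lambda_0$ is the degree. The term $t=0$ contributes $q^{2s-3}$ if $\xi=0$, and nothing otherwise. For $t\neq0$, diagonalizing $Q$ turns the inner sum into a product of $2s-2$ Gauss sums, so it has absolute value $q^{s-1}$. The terms with $t\ne0$ and the initial $-1$ therefore contribute at most $(q-1)q^{s-2}+1\le q^{s-1}$ in absolute value. Both claims follow.
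\end{proof}

The next lemma is the source of the improvement. In a random graph of density $1/q$, the corresponding probability would be $q^{1-\binom s2}$.

\begin{lemma}\label{lem:rare}
Let $y_1y_2$ be an edge of $\Gamma$, and let $y_3,\dots,y_s\in V$ be uniform and independent. The probability that $y_1,\dots,y_s$ are pairwise adjacent is at most $4q^{-\binom s2}$.
\end{lemma}

\begin{proof}
First let all of $y_1,\dots,y_s$ be uniform and independent. The differences $z_i=y_i-y_1$ for $2\le i\le s$ are then uniform and independent too. If the $y_i$ are pairwise adjacent, then $Q(z_i)=Q(z_i-z_j)=0$ for all $i,j$. So the $z_i$ are singular and pairwise orthogonal, and they lie in a common maximal totally singular subspace.

By Theorem~\ref{thm:quadric}, every such subspace has dimension $s-2$, and hence codimension $s$. Their number is
\[
\prod_{i=2}^{s-1}(q^i+1)\le 2q^{\binom s2-1}.
\]
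Consequently,
\[
\P(y_1,\dots,y_s\text{ are pairwise adjacent})\le 2q^{\binom s2-1}\cdot q^{-s(s-1)}=2q^{-\binom s2-1}.
\]
Translations and isometries of $Q$ are automorphisms of $\Gamma$. By Theorem~\ref{thm:quadric}, they generate a group that is transitive on ordered edges. The probability in the lemma therefore does not depend on the edge $y_1y_2$, and it equals the probability above divided by $p\ge\frac1{2q}$.
\end{proof}

Let $\mathcal E$ be the event that no set of two vertices is robust.

\begin{lemma}\label{lem:noedge}
We have $\P(\mathcal E)=1-o(1)$.
\end{lemma}

\begin{proof}
Fix distinct $i,j\in[N]$, and condition on $\pi(i)$ and $\pi(j)$. If $ij\notin E(H)$, then $\{i,j\}$ is not robust, so suppose that $ij\in E(H)$. Call an $(s-2)$-set $Y\subseteq[N]\setminus\{i,j\}$ a \emph{completion} if $Y\cup\{i,j\}$ is a clique of $H$. For disjoint sets $Y$, these events are independent. By Lemma~\ref{lem:rare} and~\eqref{eq:Nsmall}, the probability that there are $L$ pairwise disjoint completions is at most
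\[
\frac1{L!}\left(\binom N{s-2}4q^{-\binom s2}\right)^L\le\frac1{L!}\left(\frac{4}{(s-2)!}\right)^L\le\frac1{L!}=o(N^{-2}).
\]
If there are no $L$ such completions, let $Z$ be the union of a maximal family of pairwise disjoint completions. Then $|Z|\le sL$ and $Z$ meets every completion, so $\{i,j\}$ is not robust. A union bound over all pairs finishes the proof.
\end{proof}

We do not bound the number of copies of $K_s$ through an edge. What we need is a bound on the number of cores, and this follows deterministically from $\mathcal E$.

\begin{lemma}\label{lem:cores}
If $\mathcal E$ holds, then every edge of $H$ conflicts with fewer than $\Delta$ edges, and $F$ is $K_s$-free for every outcome of step~\ref{step:select}.
\end{lemma}

\begin{proof}
Every core has between $3$ and $s$ vertices. Suppose that an edge $e$ lies in more than $(k-2)!\,(sL)^{k-2}$ cores of size $k$. We apply Theorem~\ref{thm:sunflower} to these cores with the two ends of $e$ removed. This gives distinct cores $K_1,\dots,K_{sL+1}$ of size $k$, any two of which intersect in the same set $K\supseteq e$.

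We claim that $K$ is robust. Let $Z\subseteq[N]\setminus K$ with $|Z|\le sL$. The sets $K_i\setminus K$ are pairwise disjoint, so $Z$ is disjoint from some $K_i$. As $K_i$ is robust, some copy of $K_s$ contains $K_i$, and hence $K$, and is disjoint from $Z$. This proves the claim. But $K$ is a proper subset of $K_1$, which contradicts the minimality of $K_1$.

The number of edges that conflict with $e$ is therefore at most
\[
\binom s2\sum_{k=3}^s(k-2)!\,(sL)^{k-2}<s^{2s}L^{s-2}=\Delta .
\]
Finally, every $K_s$ in $H$ contains a core. This core has at least three vertices, so it contains two conflicting edges, and they cannot both belong to $F$.
\end{proof}

Since there are few conflicts, step~\ref{step:select} is unlikely to remove all of a large set of edges.

\begin{lemma}\label{lem:survive}
Fix $\pi$ such that $\mathcal E$ holds. For every $M\subseteq E(H)$,
\[
\P\big(M\cap E(F)=\emptyset\big)\le\exp\left(-\frac{|M|}{3\Delta^3}\right).
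\]
\end{lemma}

\begin{proof}
For $e\in E(H)$, let $C(e)$ consist of $e$ and the edges that conflict with it, so that $|C(e)|\le\Delta$. The event $e\in E(F)$ depends only on which edges of $C(e)$ are selected. Its probability is at least
\[
\frac1\Delta\left(1-\frac1\Delta\right)^{\Delta-1}\ge\frac1{3\Delta}.
\]
Conflict is symmetric, so $C(e)$ meets $C(f)$ for at most $\Delta^2$ edges $f$, including $e$ itself. We can thus greedily choose at least $|M|/\Delta^2$ edges $e\in M$ whose sets $C(e)$ are pairwise disjoint. These edges belong to $F$ independently, which gives the bound.
\end{proof}

\section{Copies of $G$ and the proof of Theorem~\ref{thm:main}}\label{sec:copies}

If $G$ has more than $N$ vertices, then trivially $r(K_s,G)>N$. We assume from now on that $|V(G)|\le N$. Our union bound over the copies of $G$ will be taken over a very unbalanced bipartite subgraph, for which the small side is cheap to place.

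\begin{lemma}\label{lem:subgraph}
There is a bipartite subgraph $G'$ of $G$ with nonempty parts $A$ and $B$ such that $|A|\le|B|/L$ and every vertex of $B$ has at least $D$ neighbors in $A$.
\end{lemma}

\begin{proof}
Take a bipartite subgraph with at least half of the edges of $G$, and repeatedly delete vertices of degree less than $d/4$. What remains is a nonempty bipartite graph of minimum degree at least $d/4$. Call its parts $A_0$ and $B$, where $|A_0|\le|B|$.

Form $A$ by keeping each vertex of $A_0$ independently with probability $\frac1{2L}$. By Markov's inequality, $|A|\le|B|/L$ with probability at least $\frac12$. By~\eqref{eq:dlarge}, each vertex of $B$ has at least $\frac d{8L}\ge2D$ neighbors in $A$ in expectation. By Theorem~\ref{thm:chernoff}, the probability that one of them has fewer than $D$ is at most $Ne^{-D/4}=o(1)$. Hence a suitable $A$ exists.
\end{proof}

We fix such a $G'$, independently of $\pi$, and note that $|B|\ge|A|\ge D$. We next show that any large set of sampled points dominates almost all of $\Gamma$. For $U\subseteq V$, let
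\[
P(U)=\Big\{x\in V:|\Gamma(x)\cap U|<\tfrac12p|U|\Big\}.
\]

\begin{lemma}\label{lem:poor}
Every $U\subseteq V$ satisfies $\mu(U)\,\mu(P(U))\le16q^{4-2s}$.
\end{lemma}

\begin{proof}
We may assume that $U$ is nonempty. By Lemma~\ref{lem:spectrum},
\[
|P(U)|\cdot\frac{p^2|U|^2}4\le\sum_{x\in V}\big(|\Gamma(x)\cap U|-p|U|\big)^2\le q^{2s-2}|U|.
\]
Now divide by $\frac14p^2|U||V|^2$, and use $|V|=q^{2s-2}$ and $p\ge\frac1{2q}$.
\end{proof}

For $X\subseteq[N]$, let $T(X)$ be the set of points $y\in V$ that are adjacent to $\pi(i)$ for fewer than $h$ indices $i\in X$.

\begin{lemma}\label{lem:cover}
Let $\mathcal T$ be the event that $\mu(T(X))\le\frac1{1000N}$ for all $X\subseteq[N]$ with $|X|\ge D$. Then $\P(\mathcal T)=1-o(1)$.
\end{lemma}

\begin{proof}
Put
\[
u=\frac1{1000hN},\qquad \ell=8qL,\qquad k=16qL^2=2L\ell .
\]
For $S\subseteq[N]$, let $U(S)=V\setminus\bigcup_{i\in S}\Gamma(\pi(i))$. Call $S$ \emph{bad} if $\mu(U(S))>u$ and at least $k$ indices $i\notin S$ satisfy $\pi(i)\in P(U(S))$.

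Fix $S$ and reveal $\pi$ on $S$. If $\mu(U(S))>u$, then Lemma~\ref{lem:poor} gives $\mu(P(U(S)))\le16000hNq^{4-2s}$. The points $\pi(i)$ with $i\notin S$ are still uniform and independent, so by~\eqref{eq:Nsmall},
\[
\P(S\text{ is bad})\le\left(\frac{eN\cdot16000hNq^{4-2s}}{k}\right)^k\le\left(\frac{1000eh}{q^{1/3}}\right)^k\le e^{-k}.
\]
The last step uses that $h$ is bounded by a fixed power of $\log q$. There are at most $(N+1)^\ell\le e^{3L\ell/2}=e^{3k/4}$ sets of size at most $\ell$. With probability $1-o(1)$, none of them is bad, and we show that $\mathcal T$ holds in this case.

First let $X'\subseteq[N]$ have size at least $24qL^2\ge k+\ell$. We build a set $S\subseteq X'$, starting from $S=\emptyset$. As long as $|S|<\ell$ and $\mu(U(S))>u$, the set $S$ is not bad and $|X'\setminus S|\ge k$. So some $i\in X'\setminus S$ has $\pi(i)\notin P(U(S))$, and we add $i$ to $S$. This multiplies $\mu(U(S))$ by a factor of at most $1-\frac p2\le e^{-1/(4q)}$. After $\ell$ steps we would have $\mu(U(S))\le e^{-2L}\le N^{-2}<u$. The process therefore ends with $\mu(U(S))\le u$, and it follows that $\mu(U(X'))\le u$.

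Now let $|X|\ge D$, and partition $X$ into $h$ sets $X_1,\dots,X_h$, each of size at least $24qL^2$. Every point of $T(X)$ lies in some $U(X_j)$. Hence $\mu(T(X))\le hu=\frac1{1000N}$.
\end{proof}

For an injection $\varphi:A\cup B\to[N]$, let $M_\varphi$ be the set of edges of $H$ that are images of edges of $G'$ under $\varphi$.

\begin{lemma}\label{lem:many}
Let $\mathcal M$ be the event that $|M_\varphi|\ge\frac12h|B|$ for every injection $\varphi$. Then $\P(\mathcal M)=1-o(1)$.
\end{lemma}

\begin{proof}
For $b\in B$, let $A_b$ be its neighborhood in $G'$, and write $T_b=T(\varphi(A_b))$. If $\pi(\varphi(b))\notin T_b$, then at least $h$ edges of $G'$ at $b$ are mapped to edges of $H$. Suppose that $\mathcal T$ holds and $\mathcal M$ fails. Then there are a set $B'\subseteq B$ of size $\lceil|B|/2\rceil$ and an injection $\varphi:A\cup B'\to[N]$ such that
\begin{equation}\label{eq:weak}
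\mu(T_b)\le\frac1{1000N}\quad\text{and}\quad\pi(\varphi(b))\in T_b\qquad\text{for all }b\in B'.
\end{equation}

We bound the probability of~\eqref{eq:weak} for fixed $B'$ and $\varphi$, without conditioning on $\mathcal T$. The values of $\pi$ on $\varphi(A)$ determine all the sets $T_b$. Since $\varphi$ is injective, the points $\pi(\varphi(b))$ with $b\in B'$ are independent of these values and of each other. So~\eqref{eq:weak} has probability at most $(1000N)^{-|B'|}$.

There are at most $2^{|B|}$ choices for $B'$ and at most $N^{|A|+|B'|}$ choices for $\varphi$. Moreover, $N^{|A|}\le e^{L|A|}\le e^{|B|}$. Therefore
\[
\P(\mathcal T\setminus\mathcal M)\le2^{|B|}e^{|B|}1000^{-|B'|}\le\left(\frac{2e}{\sqrt{1000}}\right)^{|B|}=o(1),
\]
and the result follows from Lemma~\ref{lem:cover}.
\end{proof}

It remains to combine the two rounds of randomness.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
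By Lemmas~\ref{lem:noedge} and~\ref{lem:many}, we can fix $\pi$ so that both $\mathcal E$ and $\mathcal M$ hold. By Lemma~\ref{lem:cores}, the graph $F$ is $K_s$-free. If the complement of $F$ contains $G'$, then $M_\varphi\cap E(F)=\emptyset$ for some injection $\varphi:A\cup B\to[N]$. There are at most $N^{2|B|}$ injections, so by Lemma~\ref{lem:survive} this has probability at most
\[
N^{2|B|}\exp\left(-\frac{h|B|}{6\Delta^3}\right)=N^{2|B|}e^{-3L|B|}\le N^{-|B|}<1 .
\]
Some outcome $F$ is thus a $K_s$-free graph on $N$ vertices whose complement contains no copy of $G'$, and hence no copy of $G$. We conclude that
\[
r(K_s,G)\ge N+1>q^\gamma\ge\left(\frac d{(\log d)^{3s}}\right)^\gamma. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:edges} and~\ref{thm:biclique}]
The graph $K_{n,n}$ has average degree $n$, so Theorem~\ref{thm:biclique} is immediate.

For Theorem~\ref{thm:edges}, note that $\frac\gamma{\gamma+1}=\frac{s(s-1)}{s^2+s-4}$. Deleting isolated vertices does not increase $r(K_s,G)$, so we may assume that $G$ has none. Let $v=|V(G)|$. Since $r(K_s,G)\ge v$, we are done if $v\ge m^{\gamma/(\gamma+1)}$. Otherwise the average degree $d=2m/v$ satisfies $m^{1/(\gamma+1)}\le d\le m$, and Theorem~\ref{thm:main} gives
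\[
r(K_s,G)>\left(\frac{m^{1/(\gamma+1)}}{(\log m)^{3s}}\right)^\gamma. \qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Together with the Erd\H{o}s--Szekeres bound~\cite{ES}, Theorem~\ref{thm:biclique} shows that for $s\ge5$,
\[
n^{\frac{s+1}2+\frac1{s-2}-o(1)}\le r(K_s,K_{n,n})\le r(K_s,K_{2n})=O(n^{s-1}).
\]
By the reduction in the introduction, the upper exponent in~\eqref{eq:old} can be correct only if the upper exponent here is correct.

The construction of~\cite{Bradac} does not decide this. Its vertices are a random sample of $q^{s-1+o(1)}$ orthogonal pairs $(x,y)$ of points of $PG(s-1,q)$, taken in random order, and its independence number is $q^{1+o(1)}$. An earlier vertex $(x,y)$ is joined to a later vertex $(x',y')$ only if $\langle x,y'\rangle=0$. Split $\{2,\dots,s\}$ into two sets $I$ and $J$ as evenly as possible. Take the vertices in the first half of the order with $x\in e_1+\F_q^I$, and those in the second half with $y'\in e_1+\F_q^J$. There are no edges between these two sets, and each has expected size at least $q^{\lfloor(s-1)/2\rfloor+o(1)}$.

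Our construction has the opposite limitation. For large $s$, the second inequality in~\eqref{eq:Nsmall} has a great deal of room, and only the number of cliques restricts $N$. Saving a factor of $p^c$ in place of $p$ in Lemma~\ref{lem:rare} would move the deletion threshold to $N=p^{-\frac{s+1}2-\frac c{s-2}}$. It would be interesting to find pseudorandom hosts in which $c$ grows with $s$. More basically, is there a constant $\varepsilon>0$ such that $r(K_s,K_{n,n})\ge n^{(1/2+\varepsilon)s}$ for all large $s$ and all sufficiently large $n$?

\appendix
\section{Standard tools}

We use three classical results. The first combines Witt's theorem~\cite{Taylor} with the count of maximal subspaces in an elliptic polar space~\cite[Section~9.4]{BCN}. We apply it with $w=s-2$.

\begin{theorem}\label{thm:quadric}
Let $q$ be odd, let $w\ge1$, and let the quadratic form $Q$ on $\F_q^{2w+2}$ be the orthogonal sum of $w$ hyperbolic planes and one anisotropic plane. Then the isometry group of $Q$ is transitive on the nonzero vectors $x$ with $Q(x)=0$. Every maximal totally singular subspace has dimension $w$, and there are exactly $\prod_{i=2}^{w+1}(q^i+1)$ of them.
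\end{theorem}

\begin{theorem}[Sunflower lemma~\cite{ER}]\label{thm:sunflower}
Let $k,t\ge1$. Among any collection of more than $k!\,t^k$ distinct sets of size $k$, there are $t+1$ sets whose pairwise intersections are all equal.
\end{theorem}

\begin{theorem}[Chernoff bound]\label{thm:chernoff}
If $X$ is a binomial random variable with mean $M$, then $\P(X\le M/2)\le e^{-M/8}$.
\end{theorem}

\end{document}
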